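\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\GWidth}{GWidth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Biran's conjecture for six-dimensional Hamiltonian torus spaces\\ of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biran conjectured that a closed symplectic manifold with integral symplectic class has Gromov width at least one. We prove this for every six-dimensional manifold with an effective Hamiltonian action of a two-dimensional torus. This class contains symplectic manifolds that admit no compatible K\"ahler structure.

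In higher dimensions we prove the conjecture for torus actions of complexity one, under a condition on the weights at a single extremal fixed point. The balls that we construct are equivariant, and their moment images are allowed to cross the critical values of the moment map.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Gromov width} $\GWidth(M,\omega)$ of a symplectic manifold of dimension $2n$ is the supremum of the numbers $a$ for which the ball
\[
B(a)=\Big\{z\in\C^n \ \Big|\ \sum_i \pi|z_i|^2\leq a\Big\}
\]
embeds symplectically into $M$. The standard way to bound it from above is to find a holomorphic curve of small area through the center of the ball. If $M$ is closed and $[\omega]$ is integral, then every such curve has area at least one. Biran conjectured that in this case
\begin{equation}\label{eq:biran}
\GWidth(M,\omega)\geq 1,
\end{equation}
see \cite{B}. The example of $\CP^n$ shows that the constant cannot be improved.

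Much of the evidence for \eqref{eq:biran} comes from algebraic geometry. The Gromov width of a polarized projective manifold is at least its Seshadri constant \cite{MP}. This gives \eqref{eq:biran} for projective surfaces \cite{EL}, and the bound $1/n$ in complex dimension $n$ \cite{EKL}. The conjecture also holds for very ample classes \cite{Kav}. For toric manifolds it can be read off from a corner of the moment polytope, and for coadjoint orbits it follows from the lower bounds of \cite{FLP}.

The class that comes next after toric manifolds is that of \emph{complexity one spaces}. These are closed connected symplectic $2n$-manifolds with an effective Hamiltonian action of a torus $T$ of dimension $n-1$. Already for $n=3$ they lie outside algebraic geometry. Tolman \cite{T} and Woodward \cite{W} constructed examples with no invariant K\"ahler structure, and Lindsay and Panov \cite{LP} showed that some of Tolman's symplectic forms are not K\"ahler for any complex structure. Our main result is that \eqref{eq:biran} holds for all of these spaces.

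\begin{theorem}\label{thm:six}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension six with an effective Hamiltonian action of a two-dimensional torus. If $[\omega]$ is integral, then $\GWidth(M,\omega)\geq1$.
\end{theorem}

We deduce this from a statement in all dimensions. Call a fixed point \emph{extremal} if the moment map sends it to a vertex of the moment polytope. The weights $w_1,\dots,w_n$ at a fixed point of a complexity one space satisfy a unique primitive integral relation, up to sign. Write it as
\begin{equation}\label{eq:relation}
\sum_i p_iw_i=\sum_i q_iw_i,\qquad p,q\in\Z_{\geq0}^n,\qquad \supp p\cap\supp q=\emptyset,\qquad |p|\leq|q|.
\end{equation}
Here and below, $|x|=\sum_i x_i$ for a vector $x$ with non-negative entries.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a complexity one space of dimension $2n$ with $[\omega]$ integral, and let $v$ be an extremal fixed point. Assume one of the following.
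\begin{enumerate}[(a)]
\item The point $v$ lies on a fixed surface.
\item All fixed points are isolated, and the relation \eqref{eq:relation} at $v$ has $|p|=|q|$, or has no entry of $q$ equal to $1$.
\item All fixed points are isolated, and $n=3$.
\end{enumerate}
Then for every $a<1$ there is a symplectic embedding $B(a)\hookrightarrow M$ that is equivariant for the isotropy representation at $v$.
\end{theorem}

The points of a fixed surface are always extremal, so cases (a) and (c) together give Theorem~\ref{thm:six}.

These results do not prove Biran's conjecture in general. They also leave part of the complexity one case open, namely the spaces of dimension at least eight with isolated fixed points in which (b) fails at every vertex. Remark~\ref{rem:dimension} points to the one step that we can carry out only in dimension six.

The closest earlier result is due to Karshon and Tolman \cite{KT2}. They linearize a torus action over a region of the moment polytope that is \emph{centered} about a fixed point, which means that all the isotropy strata over the region pass through that point. See \cite{HS} for related results on circle actions. A centered region can be much too small for \eqref{eq:biran}. For the circle action on $\CP^2$ with weights $(1,2)$ at the minimum, it contains only balls of capacity less than $1/2$. The balls of Theorem~\ref{thm:main} extend beyond the centered region.

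\subsection{Methods}

We start as in \cite{KT2}, by lifting the Euler vector field of $\ttt^*$ to $M$. Its flow enlarges a small Darboux chart at $v$ to an equivariant chart $\phi\colon\Omega\to M$, defined on a star-shaped set $\Omega\subset\C^n$. This chart preserves the moment map. It is not symplectic, and $\Omega$ need not contain $B(a)$, because some trajectories end on strata that do not pass through $v$.

The reduced spaces of $M$ are surfaces. The ball $B(a)$ meets each reduced space of $\C^n$ either in the whole space or in a disc, and the centers of these discs lie on certain coordinate hyperplanes. Integrality of $[\omega]$ shows that the reduced spaces of the first kind lie in $\Omega$. For those of the second kind it is enough to fit the centers into $\Omega$, since the discs can then be contracted towards them. A hyperplane with non-trivial stabilizer fits automatically. In dimension six the other hyperplanes fit after a small perturbation.

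This produces a smooth embedding of the ball. Concavity of the Duistermaat--Heckman function shows that every reduced space of $M$ has more area than the disc that it receives. We redistribute this area by Moser's method, using the observation of \cite{KT1} that in complexity one the non-degeneracy of an invariant form with a given moment map is a convex condition.

\subsection{Structure of the paper}

Section~\ref{sec:background} collects background on complexity one spaces. Section~\ref{sec:moser} gives a criterion for turning a smooth equivariant embedding of a ball into a symplectic one. Section~\ref{sec:main} constructs the smooth embedding and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Complexity one spaces}

Circles are parametrized by $\R/\Z$, and $\Lambda\subset\ttt^*$ denotes the weight lattice. Let $(M,\omega)$ be a complexity one space with moment map $\Phi$ and moment polytope $P=\Phi(M)$. We use the following known facts.

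\begin{enumerate}[(B1)]
\item The moment image of a closed connected Hamiltonian $T$-manifold is the convex hull of the images of its fixed points, and the fibers of the moment map are connected. The tangent cone of this polytope at the image of a fixed point is generated by the weights at that point \cite{A,GS}.
\item An orbit with stabilizer $H$ has a neighbourhood modelled on $T\times_H(\h^\circ\times\C^{k+1})$, where $k=\dim H$. The moment map is $\alpha+\lambda+\Phi_H(z)$, with $\alpha$ constant, $\lambda\in\h^\circ$ and $\Phi_H$ quadratic \cite{GS2}.
\item For $m\in P$, the reduced space $\Sigma_m=\Phi^{-1}(m)/T$ is a point or a closed connected oriented topological surface. In the second case all but finitely many of its orbits are \emph{ordinary}, meaning that the local model is the product of a toric model and a copy of $\C$ with the trivial action \cite{KT1}. The ordinary orbits form a smooth surface with a reduced area form $\omega_m$.
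\item A Hamiltonian circle action with isolated fixed points on a closed connected symplectic four-manifold extends to a toric action \cite[Theorem 5.1]{K}.
\end{enumerate}

A fixed component of $M$ is a point or a surface. The normal weights of a fixed surface form a basis of $\Lambda$, so by (B1) it lies over a vertex of $P$.

Suppose that $[\omega]$ is integral. Then $\Phi(v')-\Phi(v)\in\Lambda$ for any two fixed points $v,v'$. Indeed, a circle subgroup of $T$ sweeps a path from $v$ to $v'$ into a sphere, whose area is the pairing of $\Phi(v')-\Phi(v)$ with the generator of the circle. If $v$ and $v'$ are the poles of an invariant symplectic sphere with weight $w\neq0$ at $v$, then $\Phi(v')-\Phi(v)$ is $w$ times the area of the sphere, and this area is a positive integer.

A differential form is \emph{basic} if it is invariant and its contraction with every generating vector field vanishes. Suppose that two invariant symplectic forms on a contractible invariant open set have the same moment map, and that the set contains a fixed point. Then their difference is $d\beta$ with $\beta$ basic. To see this, take any invariant primitive $\beta$. Its contraction with a generating vector field is constant, and it vanishes at the fixed point.

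\subsection{The linear model}\label{sec:model}

Fix an extremal fixed point $v$ and normalize $\Phi(v)=0$. Let $Y=\C^n$ be the isotropy representation at $v$, with its standard form $\omega_0$ and moment map
\[
\Phi_0(z)=\sum_i x_iw_i,\qquad x_i=\pi|z_i|^2 .
\]
We also write $\Phi_0(x)$ for this expression. If $v$ lies on a fixed surface, we order the weights so that $w_n=0$, and then $p=0$ and $q=(0,\dots,0,1)$. If $v$ is isolated, then $p$ and $q$ are both non-zero and $\Phi_0$ is proper.

For $m\in\Phi_0(Y)$ put
\[
\Delta_m=\{x\in\R^n_{\geq0}\mid\Phi_0(x)=m\},\qquad Y_m=\Phi_0^{-1}(m)/T .
\]
The set $\Delta_m$ is a point, a segment or a ray, parallel to $q-p$. If it is not a point, then $Y_m$ is a sphere or a plane. There is a circle of ordinary orbits over each interior point of $\Delta_m$, and a single orbit, called a \emph{pole}, over each endpoint. The part of $Y_m$ over a segment $[x,x+s(q-p)]$ has area $s$.

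The function $|x|$ is non-decreasing in the direction $q-p$. Hence the image $B(a)_m$ of $B(a)\cap\Phi_0^{-1}(m)$ in $Y_m$ is empty, or all of $Y_m$, or a closed disc (possibly a point) around the pole at which $|x|$ is smallest.

If $\beta$ is a basic one-form with compact support on $\Phi_0^{-1}(m)$, then
\begin{equation}\label{eq:stokes}
\int_{Y_m}d\beta=0 .
\end{equation}
This is Stokes' theorem. The poles contribute nothing, because a small circle around a pole is covered a fixed number of times by a short loop in $Y$, obtained by rotating a coordinate that vanishes at the pole.

\subsection{The area function}

Let $A(m)$ be the area of $\Sigma_m$, and set $A(m)=0$ if $\Sigma_m$ is a point. At regular values this is the Duistermaat--Heckman function. The next lemma is known; see \cite{CK}, and \cite{GLS} for the wall-crossing formula behind it. We recall the argument because we also need it on $\partial P$.

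\begin{lemma}\label{lem:concave}
The function $A\colon P\to\R_{\geq0}$ is continuous and concave.
\end{lemma}

\begin{proof}
Choose an invariant partition of unity subordinate to small local models (B2). Each model contributes to $A(m)$ the integral of a smooth, non-negative, compactly supported function over the segment or ray in $\R_{\geq0}^{k+1}$ cut out by the moment map. These segments and rays depend continuously on $m$ in the local moment cone, which agrees locally with $P$. So $A$ is continuous.

On each chamber of regular values $A$ is affine \cite{DH}. Near a generic point of an interior wall, a contribution can fail to be smooth only if $k=1$ and the two weights have opposite signs. In that case we integrate a function $\chi\geq0$ over the ray $\{b_1x_1-b_2x_2=t\}$, where $b_1,b_2>0$ and $t$ is a coordinate transverse to the wall. As $t$ increases through $0$, the derivative of this integral drops by a positive multiple of $\chi(0,0)$. Thus $A$ is concave across every wall, and therefore on $P$.
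\end{proof}

\section{From smooth to symplectic embeddings}\label{sec:moser}

For a basic two-form $\sigma$ on an invariant open subset of $M$, define a function $L(\sigma)$ by
\[
n\,\sigma\wedge\omega^{n-1}=L(\sigma)\,\omega^n .
\]
The following is a form of the convexity property used in \cite[Section 3]{KT1}.

\begin{lemma}\label{lem:linear}
Let $\sigma$ be a basic two-form and $\beta$ a basic one-form.
\begin{enumerate}[(1)]
\item $(\omega+\sigma)^n=(1+L(\sigma))\,\omega^n$.
\item On the ordinary orbits of $\Sigma_m$, the form $\sigma$ descends to $L(\sigma)\,\omega_m$.
\item $L\big(d(f(\Phi)\beta)\big)=f(\Phi)\,L(d\beta)$ for every smooth function $f$ on $\ttt^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the dense set where the action is free, write $\omega=\sum_{i=1}^{n-1}d\Phi_i\wedge\vartheta_i+\bar\omega$. Here the $\vartheta_i$ are the components of a connection form, with a suitable sign, and $\bar\omega$ is basic. A non-zero form of top degree must contain every $\vartheta_i$, so
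\[
(\omega+\sigma)^n=n!\,\prod_{i}(d\Phi_i\wedge\vartheta_i)\wedge(\bar\omega+\sigma).
\]
This proves (1) and (2) on the free part. Part (3) follows there, since $df(\Phi)\wedge\beta$ vanishes on the fibers of $\Phi$. All three identities extend by continuity, where for (2) we use the product models of (B3).
\end{proof}

\begin{proposition}\label{prop:moser}
Let $B=B(a)$, and let $U\subset Y$ be a contractible invariant open set containing $B$. Let $\varphi\colon U\to M$ be an equivariant, orientation preserving open embedding with $\Phi\circ\varphi=\Phi_0$. Assume that every $m\in\Phi_0(B)$ satisfies one of the following.
\begin{enumerate}[(i)]
\item The fiber $\Phi_0^{-1}(m)$ is compact and contained in $U$.
\item $B_m\neq Y_m$ and $\area(B_m)<A(m)$.
\end{enumerate}
Then there is an equivariant symplectic embedding $B\hookrightarrow M$.
\end{proposition}

\begin{proof}
Identify $U$ with $\varphi(U)$. On $U$ we have $\omega_0=\omega+d\beta_0$ with $\beta_0$ basic. The two forms define the same orientation, so $1+L(d\beta_0)>0$.

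We claim that every $m\in P$ has a neighbourhood $V$ and a basic one-form $\beta_V$ on $\Phi^{-1}(V)$ such that
\begin{equation}\label{eq:local}
1+L(d\beta_V)>0,\qquad \beta_V=\beta_0\ \text{ on } B\cap\Phi^{-1}(V).
\end{equation}
If $m\notin\Phi_0(B)$, take $\beta_V=0$. In case (i), the set $\Phi_0^{-1}(m)$ is open and closed in the connected fiber $\Phi^{-1}(m)$, so the two coincide. Then $\Phi^{-1}(V)\subset U$ for small $V$, and we take $\beta_V=\beta_0$.

In case (ii), choose closed discs $D$ and $D'$ in $Y_m$, concentric with $B_m$, such that
\[
B_m\subset\operatorname{int}D,\qquad D\subset\operatorname{int}D',\qquad \area_{\omega_0}(D)<A(m).
\]
We may assume that $D'$ lies in $U$ and contains only one pole. Let $\chi$ be an invariant function with compact support in $U$ that equals $1$ near the orbits of $D$, and whose support meets $\Phi_0^{-1}(m)$ only over $\operatorname{int}D'$.

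Let $S$ be the surface of ordinary orbits in $\Sigma_m\setminus D$. It is connected by (B3). Consider the two-form $\tau=\omega_m+d(\chi\beta_0)$ on $S$. It is positive outside a compact subset of $S$, and \eqref{eq:stokes} gives
\[
\int_S\tau=A(m)-\area_{\omega_0}(D)>0 .
\]
Hence there is a positive two-form on $S$ that has the same integral as $\tau$ and agrees with it outside a compact set. Since $H^2_c(S)\cong\R$, this form is $\tau+d\gamma$ for a compactly supported one-form $\gamma$. Using a partition of unity on $S$ and the product models of (B3), extend $\gamma$ to a basic one-form on $M$ supported in a small neighbourhood of the orbits in $\supp\gamma$.

Put $\beta_V=\chi\beta_0+\gamma$. The inequality in \eqref{eq:local} holds over $S$ by Lemma~\ref{lem:linear}(2). Near every other point of $\Phi^{-1}(m)$ the form $\beta_V$ equals $\beta_0$ or $0$, so the inequality holds there as well. Also $\beta_V=\beta_0$ near $B\cap\Phi^{-1}(m)$. By compactness, \eqref{eq:local} holds for small $V$. This proves the claim.

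Cover $P$ by finitely many such sets $V$, choose a subordinate partition of unity $f_V$, and let $\beta=\sum_V f_V(\Phi)\beta_V$. By Lemma~\ref{lem:linear}(3) we have $1+L(d\beta)>0$ on $M$. By Lemma~\ref{lem:linear}(1), the forms $\omega+t\,d\beta$ are then symplectic for $0\leq t\leq1$. Moser's theorem gives an equivariant symplectomorphism from $(M,\omega+d\beta)$ to $(M,\omega)$. On $B$ we have $\beta=\beta_0$, so $\omega+d\beta=\omega_0$ there.
\end{proof}

\section{Main results: construction of the balls}\label{sec:main}

From now on $[\omega]$ is integral, $0<a<1$, and $B=B(a)$. Since $\Phi(v)=0$, every fixed point is mapped into $\Lambda$.

\subsection{The radial chart}\label{sec:radial}

The construction in this subsection follows \cite{KT2}. Let $\W\subset M$ be the set of points $y$ for which $\langle\Phi(y),X\rangle\neq0$ for some $X$ in the Lie algebra of the stabilizer of $y$. It is a finite union of connected components of fixed point sets of circle subgroups, and none of these components contains $v$. By (B1), $\Phi(\W)$ is a finite union of polytopes whose vertices are non-zero images of fixed points.

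On $M\setminus\W$ there is an invariant vector field $Z$ with
\begin{equation}\label{eq:euler}
d\Phi(Z)=\Phi .
\end{equation}
Indeed, in the model (B2) at a point outside $\W$ we have $\alpha\in\h^\circ$. There we can take the sum of the field $\lambda\mapsto\alpha+\lambda$ on $\h^\circ$ and one half of the Euler field of $\C^{k+1}$. These local solutions are glued by an invariant partition of unity. We identify a neighbourhood of $v$ with a small ball in $Y$, symplectically and equivariantly, and we require $Z$ to be one half of the Euler field on this ball.

Let $Z^t$ be the flow of $Z$. It multiplies $\Phi$ by $e^t$. Let $\Omega\subset Y$ be the set of points $z$ for which
\[
\phi(z)=Z^t(e^{-t/2}z)
\]
is defined for large $t$. The right side does not depend on $t$. The set $\Omega$ is open, invariant and star-shaped. The map $\phi\colon\Omega\to M$ is an equivariant, orientation preserving open embedding with $\Phi\circ\phi=\Phi_0$.

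If $z\notin\Omega$, then the corresponding trajectory of $Z$ leaves every compact subset of $M\setminus\W$ no later than the time at which $\Phi$ reaches $\Phi_0(z)$. In particular,
\begin{equation}\label{eq:escape}
\text{if the segment $[0,m]$ misses $\Phi(\W)$, then } \Phi_0^{-1}(m)\subset\Omega .
\end{equation}
Since $Z$ is invariant, it is tangent to the fixed point set of every subgroup of $T$.

\subsection{Proof of Theorem~\ref{thm:main} in the presence of a fixed surface}

In case (a), the weights $w_1,\dots,w_{n-1}$ form a basis of $\Lambda$. Write $m=\sum_{i<n}m_iw_i$ and $|m|=\sum_i m_i$. The polytope $P$ lies in the positive orthant, and every non-zero lattice point of this orthant has $|m|\geq1$. Hence $|m|\geq1$ on $\Phi(\W)$, and $B\subset\Omega$ by \eqref{eq:escape}.

The edges of $P$ at $0$ end at lattice points, so $w_i\in P$ for all $i$. The number $A(0)$ is the area of the fixed surface, so $A(0)\geq1$. For $m\in\Phi_0(B)$, Lemma~\ref{lem:concave} now gives
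\[
A(m)\geq1-|m|>a-|m|=\area(B_m).
\]
Since $Y_m$ is a plane, $B_m\neq Y_m$. Proposition~\ref{prop:moser} applies with $U=\Omega$ and $\varphi=\phi$. \qed

\subsection{Proof of Theorem~\ref{thm:main} for isolated fixed points}

Assume that all fixed points are isolated. On the cone $\Phi_0(Y)$, which contains $P$, define
\[
\nu(m)=\max_{x\in\Delta_m}|x| .
\]
By linear programming duality, $\nu$ is the minimum of finitely many linear functions. It is therefore continuous, concave and homogeneous, and it is positive away from $0$. Let $H_j=\{z_j=0\}\subset Y$.

\medskip
\noindent\textbf{Step 1 (whole fibers):} We first use integrality to bound $\Phi(\W)$ away from the origin.

\begin{lemma}\label{lem:whole}
Every weight $w_i$ lies in $P$, and $\nu\geq1$ on $\Phi(\W)$. Consequently $\Phi_0^{-1}(m)\subset\Omega$ whenever $\nu(m)<1$.
\end{lemma}

\begin{proof}
Let $C_i$ be the component through $v$ of the fixed point set of the identity component of $\ker w_i$. At most two of the weights at $v$ are parallel. So $C_i$ is either a sphere, or a four-manifold on which $T$ acts through a circle with isolated fixed points. By (B4), in both cases the action on $C_i$ is the restriction of a toric action with the same fixed points.

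Use the coordinates $x_k$, for $w_k$ parallel to $w_i$, on the Delzant polytope of $C_i$. This polytope lies in the positive orthant, has a vertex at the origin with edges along the axes, and has integral vertices. Hence $w_i\in P$. Moreover, every fixed point $v'\neq v$ in $C_i$ has $\Phi(v')=\Phi_0(x)$ for a non-zero vector $x\in\Z^n_{\geq0}$. Thus
\begin{equation}\label{eq:Ci}
\nu(\Phi(v'))\geq1\qquad\text{for all fixed points } v'\in C_i\setminus\{v\}.
\end{equation}

Now let $v'$ minimize $\nu\circ\Phi$ among all fixed points other than $v$. Choose a linear function $\ell$ with $\ell\geq\nu$ on the cone and $\ell(\Phi(v'))=\nu(\Phi(v'))$. The tangent cone of $P$ at $\Phi(v')$ contains $-\Phi(v')$, on which $\ell$ is negative. By (B1) there is a weight $u$ at $v'$ with $\ell(u)<0$.

Let $C$ be the component through $v'$ of the fixed point set of the identity component of $\ker u$. Its moment image is a segment. The endpoint of this segment in the direction $u$ is the image of a fixed point $v''\in C$, and
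\[
\nu(\Phi(v''))\leq\ell(\Phi(v''))<\ell(\Phi(v'))=\nu(\Phi(v')).
\]
By minimality, $v''=v$. So $C$ is one of the $C_i$, and \eqref{eq:Ci} gives $\nu(\Phi(v'))\geq1$.

Thus $\nu\geq1$ at the vertices of the polytopes that make up $\Phi(\W)$. By concavity, $\nu\geq1$ on $\Phi(\W)$. The last assertion follows from \eqref{eq:escape}.
\end{proof}

\noindent\textbf{Step 2 (area estimate):} Next we show that the discs have enough room.

\begin{lemma}\label{lem:area}
If $m\in\Phi_0(B)$ and $B_m\neq Y_m$, then $\area(B_m)<A(m)$.
\end{lemma}

\begin{proof}
Put $\bar m=\Phi_0(q)/|q|$. The segment $\Delta_{\bar m}$ has endpoints $p/|q|$ and $q/|q|$. So $\nu(\bar m)=1$, and $Y_{\bar m}$ has area $1/|q|$. For $0<t<1$, Lemma~\ref{lem:whole} shows that $\phi$ maps $\Phi_0^{-1}(t\bar m)$ onto the connected fiber $\Phi^{-1}(t\bar m)$. The form $\phi^*\omega-\omega_0$ has a basic primitive on $\Omega$, so \eqref{eq:stokes} gives $A(t\bar m)=t/|q|$. By continuity, $A(\bar m)=1/|q|$.

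Now let $m$ be as in the statement. Write the segment $\{x\in\Delta_m\mid|x|\leq1\}$ as $[y+sp,\,y+sq]$. This is possible with $y\in\R_{\geq0}^n$, because $p$ and $q$ have disjoint supports. Then $|y|+s|q|\leq1$ and
\[
m=\sum_i y_iw_i+s|q|\,\bar m .
\]
So $m$ is a convex combination of the points $0,w_1,\dots,w_n,\bar m$ of $P$, in which $\bar m$ has coefficient $s|q|$. Lemma~\ref{lem:concave} gives $A(m)\geq s|q|A(\bar m)=s$. Finally, $a<1$ and $B_m\neq Y_m$, so the segment $\{x\in\Delta_m\mid |x|\leq a\}$ is strictly shorter than $[y+sp,y+sq]$. Hence $\area(B_m)<s$.
\end{proof}

\noindent\textbf{Step 3 (hyperplanes with non-trivial stabilizer):} These lie in the radial chart for every choice of $Z$.

\begin{lemma}\label{lem:rigid}
If $q_j\geq2$, then $H_j\cap B\subset\Omega$.
\end{lemma}

\begin{proof}
The subgroup $\Gamma=\bigcap_{k\neq j}\ker w_k$ is cyclic of order $q_j$, and its fixed point set in $Y$ is $H_j$. Let $N$ be the component of $M^\Gamma$ through $v$. It is a toric manifold for $T/\Gamma$, and $Z$ is tangent to it. The edges of $\Phi(N)$ at $0$ correspond to spheres of positive integral area, so $\Phi(N)$ contains the points $w_k$ for $k\neq j$.

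The set $N\cap\W$ lies over the facets of $\Phi(N)$ that do not contain $0$. An affine function defining such a facet is positive at $0$ and non-negative at these $w_k$. So the facet misses all points $\sum_{k\neq j}x_kw_k$ with $x_k\geq0$ and $|x|<1$. The trajectories that define $\phi$ on $H_j\cap B$ therefore stay in a compact subset of $N\setminus\W$.
\end{proof}

\noindent\textbf{Step 4 (free hyperplanes in dimension six):} The remaining hyperplanes are handled by general position.

\begin{lemma}\label{lem:generic}
Assume (b) or (c), and suppose that $|p|<|q|$. For a suitable choice of $Z$, there is an equivariant, orientation preserving diffeomorphism $\eta$ of $Y$ with $\Phi_0\circ\eta=\Phi_0$ such that
\[
\eta(H_j\cap B)\subset\Omega\qquad\text{for all } j\in\supp q .
\]
\end{lemma}

\begin{proof}
If no entry of $q$ equals $1$, take $\eta=\mathrm{id}$ and use Lemma~\ref{lem:rigid}. Otherwise $n=3$. Since $|q|>|p|\geq1$ and $q$ has an entry equal to $1$, the support of $q$ has two elements. After renumbering, the relation is
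\[
p_1w_1=q_2w_2+q_3w_3
\]
with all three coefficients positive. The ray through $w_1$ divides the cone $\Phi_0(Y)$ into two chambers. For $\{j,k\}=\{2,3\}$, the hyperplane $H_j$ lies over the chamber spanned by $w_1$ and $w_k$. We change $Z$ and define $\eta$ only over the interiors of the chambers with $q_j=1$, so these can be treated one at a time.

Suppose that $q_j=1$. Then $w_1,w_k$ is a basis of $\Lambda$. Define coordinates $(h,\theta)$ on the chamber by
\[
m=h\big(\theta w_1+(1-\theta)w_k\big),
\]
and regard them also as functions on $M$ and on $Y$. On $H_j$ we have $h=|x|$. The open triangle $R=\{0<h<1,\ 0<\theta<1\}$ lies in the interior of $P$ by Lemma~\ref{lem:whole}, and it contains no lattice point.

\smallskip
\emph{The ends of the chamber.} The weights are pairwise non-parallel, so the two coordinate axes of $H_j$ correspond to the invariant spheres $C_1$ and $C_k$. The field $Z$ is tangent to these spheres. They have area at least one, and they meet $\W$ only at their second poles. Thus the parts of the two axes in $B$ lie in $\Omega$. Since $\Omega$ is open, there is a compact interval $J\subset(0,1)$ such that the compact star-shaped set
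\[
E=\{0\}\cup\{z\in H_j\cap B\setminus\{0\}\mid\theta(z)\notin\operatorname{int}J\}
\]
lies in $\Omega$. Put $R'=\{0<h\leq a,\ \theta\in J\}\subset R$.

\smallskip
\emph{The choice of $Z$ near $\W$.} Let $C\subset\W$ be a component of the fixed point set of a circle with generator $X$, such that $\langle\Phi,X\rangle=c_0\neq0$ on $C$ and $\Phi(C)$ meets $R$. It is not a point, since $R$ contains no lattice point. Since $R$ lies in the interior of $P$, the circle has normal weights of both signs along $C$. So $C$ is a sphere. Two such spheres can meet only at fixed points, so they are disjoint over $R$.

By the equivariant symplectic neighbourhood theorem, a neighbourhood of $C$ is identified with a neighbourhood of the zero section in a sum of two Hermitian line bundles, and
\[
\langle\Phi,X\rangle=c_0+b_1|u_1|^2-b_2|u_2|^2,\qquad b_1,b_2>0,
\]
where $u_1,u_2$ are the fiber coordinates. Let $G_0$ generate the flow $(u_1,u_2)\mapsto(e^tu_1,e^{-t}u_2)$. The segment $\Phi(C)$ lies on a line that misses the origin, so $\theta$ is a submersion on $C\cap\Phi^{-1}(R)$. Taking a horizontal lift, we obtain near this set an invariant vector field $V$ that preserves $|u_1|$ and $|u_2|$ and has $V\theta\neq0$. Set
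\[
G=G_0-\frac{G_0\theta}{V\theta}\,V .
\]
Then $G\theta=0$, and $G\langle\Phi,X\rangle>0$ off $C$. It follows that $Gh\neq0$ off $C$, and that the field $hG/(Gh)$ satisfies \eqref{eq:euler}. Its flow preserves the product $|u_1||u_2|$.

Using an invariant cutoff function, replace $Z$ by this field near the compact set $\W\cap\Phi^{-1}(R')$. Make the change over $R$, and so close to $\W$ that it misses the compact set $\phi(E)$. Then \eqref{eq:euler} still holds, and $E$ still lies in $\Omega$.

A trajectory over $R'$ that tends to $\W$ eventually stays near one sphere $C$. There $|u_1||u_2|$ is constant and tends to zero, so it vanishes. The trajectory therefore meets one of the finitely many invariant submanifolds
\[
\{u_1=0,\ u_2\neq0\},\qquad\{u_2=0,\ u_1\neq0\}.
\]
These have dimension four, are tangent to $Z$, and carry locally free $T$-actions. Each of them meets a level set of $h$ in a one-parameter family of orbits. Fix $\varepsilon>0$ so small that $\nu<1$ on the part of the chamber where $h\leq\varepsilon$. By flowing back from the rational levels of $h$, we see that the orbits at level $h=\varepsilon$ whose trajectories tend to $\W$ over $R'$ lie in a countable union of smooth curves of orbits. Call this union $\mathcal D$.

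\smallskip
\emph{The perturbation.} Over the open chamber, the action is free near $H_j$. The orbit space of $Y$ has coordinates $(h,\theta,\zeta)$ there, where
\[
\zeta=h^{-1/2}\,z_j\,(z_1/|z_1|)^{-p_1}(z_k/|z_k|)^{q_k}.
\]
The hyperplane $H_j$ is given by $\zeta=0$, and dilations of $Y$ preserve $\theta$ and $\zeta$. Choose a smooth function $g(\theta)\geq0$ that has compact support in $(0,1)$ and is positive on $J$.

For small $c\in\C$, take the vector field that translates $\zeta$ with velocity $c\,g(\theta)$. Multiply it by a cutoff function of $\zeta$ that equals $1$ near $\zeta=0$, and by a cutoff function of $h$ that vanishes near $0$ and equals $1$ for $h\geq\varepsilon$. Lift the result to an invariant vector field on $Y$, using a fixed connection. The lift is tangent to the compact fibers of $\Phi_0$, so it is complete. Its time one map $\eta_c$ preserves $\Phi_0$, and for $h\geq\varepsilon$ it sends $H_j$ to the graph $\zeta=c\,g(\theta)$.

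The points with $h\leq\varepsilon$ lie in $\Omega$ by Lemma~\ref{lem:whole}. For small $c$ we have $\eta_c(E)\subset\Omega$, since $E$ is compact. Suppose that a point of the graph with $\theta\in J$ and $\varepsilon\leq h\leq a$ is not in $\Omega$. Then the orbit $(\varepsilon,\theta,c\,g(\theta))$ on the same ray belongs to $\mathcal D$. So $c$ is a value of the function $\zeta/g(\theta)$ on $\mathcal D$. These values form a subset of $\C$ of measure zero. We take $\eta=\eta_c$ for a small $c$ outside this set.
\end{proof}

\noindent\textbf{Step 5 (contract the discs):} If $|p|=|q|$, then $|x|$ is constant on each $\Delta_m$, so $\nu\circ\Phi_0\leq a$ on $B$. By Lemma~\ref{lem:whole}, Proposition~\ref{prop:moser} applies with $U=\Omega$ and $\varphi=\phi$, and every $m$ is of type (i).

Suppose that $|p|<|q|$, and let $\eta$ be as in Lemma~\ref{lem:generic}. The open set $\Omega'=\eta^{-1}(\Omega)$ contains $H_j\cap B$ for all $j\in\supp q$. It also contains every fiber of $\Phi_0$ on which $\nu<1$. Put $I=\supp p\cup\supp q$, and let $\psi_t$ be the flow on $Y$ of
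\[
\dot z_i=\tfrac12(p_i-q_i)\Big(\prod_{k\in I\setminus\{i\}}x_k\Big)z_i .
\]
It is equivariant and satisfies $\dot x=\big(\prod_{k\in I}x_k\big)(p-q)$. So it preserves $\Phi_0$, it is complete, and it maps $B$ into itself for $t\geq0$.

Consider the compact set $B_1=\{z\in B\mid\nu(\Phi_0(z))\geq1\}$. On $B_1$ we have $x_i>0$ for all $i\in\supp p$. Otherwise $x$ would be the endpoint of $\Delta_m$ at which $|x|=\nu(m)$, and this is impossible since $|x|\leq a<1$. These coordinates do not decrease along the flow. Hence the function $\min_{j\in\supp q}x_j$ decreases to zero along every trajectory that starts in $B_1$, and by Dini's theorem it does so uniformly on $B_1$. Thus $\psi_t(B_1)\subset\Omega'$ for large $t$. The rest of $B$ lies in fibers with $\nu<1$, so $\psi_t(B)\subset\Omega'$.

Fix such a $t$, and put
\[
\kappa=\eta\circ\psi_t,\qquad U=\kappa^{-1}(\Omega),\qquad\varphi=\phi\circ\kappa .
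\]
The set $U$ is contractible and contains $B$. The map $\varphi$ is an equivariant, orientation preserving open embedding with $\Phi\circ\varphi=\Phi_0$. Let $m\in\Phi_0(B)$. If $B_m=Y_m$, then $\nu(m)\leq a$, and condition (i) of Proposition~\ref{prop:moser} holds by Lemma~\ref{lem:whole}. If $B_m\neq Y_m$, then condition (ii) holds by Lemma~\ref{lem:area}. The proposition gives an equivariant symplectic embedding of $B(a)$. This completes the proof of Theorem~\ref{thm:main}, and with it the proof of Theorem~\ref{thm:six}. \qed

\begin{remark}\label{rem:dimension}
The assumption $n=3$ enters only in Lemma~\ref{lem:generic}. Modulo the torus and dilations, a free hyperplane and the set of trajectories that end on $\W$ both have dimension $n-2$, inside a space of dimension $n$. They are generically disjoint only for $n\leq3$. A proof of that lemma for all $n$ would establish \eqref{eq:biran} for every complexity one space.
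\end{remark}

\end{document}
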